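\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\jy}{\langle y\rangle}
\allowdisplaybreaks

\title[Segregated normalized solutions with arbitrary frequency ratio]
{Segregated normalized solutions of a competitive Schr\"odinger system with arbitrary frequency ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
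We construct segregated multi-peak solutions of a two-component nonlinear Schr\"odinger system with two prescribed masses, in every dimension $N\ge1$, for every $2<p<2^*$, and uniformly in the coupling $\beta\le0$. No relation between the two large target frequencies $\Lambda_1\le\Lambda_2$ is required. Guo, Li and Song had treated $N\le3$, $p\ge4$ and fixed $\beta$, assuming $\log\Lambda_2=o(\sqrt{\Lambda_1})$. In the $L^2$-critical case we also find the sharp threshold for the asymptotic law $\lambda_2\sim\Lambda_2$ of the faster frequency. If $D$ is the distance between the two peak sets, the law breaks down when $\log\Lambda_2/(D\sqrt{\Lambda_1})$ crosses $12/5$, $2$, $4$ for $N=1,2,3$ respectively, and when $\log\log\Lambda_2/(D\sqrt{\Lambda_1})$ crosses $1$ for $N=4$. It always holds for $N\ge5$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the system
\begin{equation}\label{eq:system}
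-\Delta u_i+(V_i(x)+\lambda_i)u_i=a_iu_i^{p-1}+\beta u_i^{r-1}u_{3-i}^{r}\quad\text{in }\R^N,\qquad i=1,2,
\end{equation}
where $r=p/2$, under the constraints
\begin{equation}\label{eq:mass}
u_i\ge0,\qquad \int_{\R^N}u_i^2\,dx=m_i,\qquad i=1,2.
\end{equation}
The masses $m_i>0$ are fixed, $a_i>0$ and $\beta\le0$ are parameters, and the frequencies $\lambda_i$ are unknown. Solutions are understood to be bounded and continuous, with $u_i\in H^1(\R^N)$ and $V_iu_i^2\in L^1(\R^N)$. Throughout,
\[
N\ge1,\qquad 2<p<2^*,
\]
with $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise.

For a single equation with fixed frequency, solutions concentrating at critical points of the potential are classical; see \cite{ABC,CPY}, and Li \cite{Li} for degenerate but stable critical points. Normalized concentrating solutions were constructed by Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} and by Luo, Peng, Wei and Yan \cite{LPWY}. For systems with a constraint on the total mass there is only one frequency. Peak solutions of that problem were obtained in \cite{GY,HPTW,HLLW}, and Gao, Guo, Yan and Yu \cite{GGYY} computed its Leray--Schauder degree in the planar attractive case. With separate masses and repulsive coupling, the blow-up of planar ground states was studied by Guo, Zeng and Zhou \cite{GZZ}.

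The closest work is that of Guo, Li and Song \cite{GLS}. They constructed solutions of \eqref{eq:system}--\eqref{eq:mass} whose components concentrate at disjoint sets of nondegenerate critical points of bounded potentials. They assume that $N\le3$, $p\ge4$, $\beta<0$ is fixed, and
\begin{equation}\label{eq:old}
\log(2+\Lambda^*)=o(\sqrt{\Lambda_*}),
\end{equation}
where $\Lambda_*\le\Lambda^*$ are the target frequencies recalled below. Condition \eqref{eq:old} makes the tail of the slow component smaller than every negative power of the fast frequency. The restriction $p\ge4$ makes the coupling differentiable. For $p<4$ dead cores appear, as shown by Guo and Zhang \cite{GZ} and by Tavares, Verzini and Yu \cite{TVY}.

We remove these restrictions. From \cite{GLS} we keep the approximate solutions and the idea of solving the center and mass equations together by degree. The difference is that we never linearize the coupling. Near a peak of one component we regard it as a nonnegative absorption term. Local energy and Pohozaev identities for the \emph{other} component bound a few moments of this term, independently of $\beta$ and of the frequency ratio. A scalar stability estimate, Lemma~\ref{lem:scalar}, shows that these moments control the peak.

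\subsection{Main results}
We use the following hypotheses.

\noindent\textbf{(S)} The sets $\Sigma_i=\{b_{i,1},\dots,b_{i,k_i}\}$, $i=1,2$, are nonempty, and all the points $b_{i,j}$ are distinct.

\noindent\textbf{(V1)} Each $V_i$ is continuous and nonnegative on $\R^N$, and $C^1$ near $\Sigma_i$. Each $b_{i,j}$ is an isolated zero of $\nabla V_i$ with nonzero local degree.

Thus trapping potentials and degenerate critical points are allowed. Let $W$ be the positive radial $H^1$ solution of $-\Delta W+W=W^{p-1}$, and set
\begin{gather*}
M_W=\int W^2,\qquad S_W=\int|y|^2W^2,\qquad \alpha=\frac2{p-2},\qquad q=\alpha-\frac N2,\\
A_i=(\lambda_i/a_i)^{1/(p-2)},\qquad \lambda_*=\min\{\lambda_1,\lambda_2\},\qquad \overline V_i=\frac1{k_i}\sum_jV_i(b_{i,j}).
\end{gather*}

\begin{definition}\label{def:family}
A sequence of solutions of \eqref{eq:system}--\eqref{eq:mass}, with varying parameters, is a \emph{peak family} if $\lambda_*\to\infty$ and there are points $x_{i,j}\to b_{i,j}$ such that
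\[
\Bigl\|A_i^{-1}u_i-\sum_jW\bigl(\sqrt{\lambda_i}(\cdot-x_{i,j})\bigr)\Bigr\|_{\infty}\to0,\qquad i=1,2.
\]
\end{definition}

If $q\ne0$, the target frequencies are $\Lambda_i=(m_ia_i^\alpha/(k_iM_W))^{1/q}$. We write $\Lambda_*$ and $\Lambda^*$ for the smaller and the larger one.

\begin{theorem}\label{thm:noncritical}
Assume $q\ne0$, (S) and (V1). There is $\Lambda_0$ such that \eqref{eq:system}--\eqref{eq:mass} has a solution whenever $\Lambda_*\ge\Lambda_0$ and $\beta\le0$. Along any sequence of parameters with $\Lambda_*\to\infty$ these solutions form a peak family, in which $x_{i,j}$ is a local maximum point of $u_i$,
\begin{equation}\label{eq:decay-main}
u_i\le CA_i\sum_je^{-\sqrt{\lambda_i}|x-x_{i,j}|/2},
\end{equation}
and $\lambda_i=\Lambda_i-\overline V_i+o(1)$. If $V_i$ is $C^3$ near $\Sigma_i$ and the matrices $D^2V_i(b_{i,j})$ are invertible, then
\begin{align}
\lambda_i&=\Lambda_i-\overline V_i+O\bigl(\Lambda_i^{-1}+e^{-c\sqrt{\Lambda_*}}\bigr),\label{eq:freq}\\
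x_{i,j}&=b_{i,j}-\frac{S_W}{2NM_W\lambda_i}D^2V_i(b_{i,j})^{-1}\nabla\Delta V_i(b_{i,j})+o(\lambda_i^{-1})+O\bigl(e^{-c\sqrt{\Lambda_*}}\bigr).\label{eq:location}
\end{align}
The constants $\Lambda_0,C,c>0$ do not depend on $\beta$.
\end{theorem}

Under \eqref{eq:old} the exponential terms can be dropped, which gives the expansions of \cite{GLS}. For $q=0$, that is $p=2+4/N$, we add the nonvanishing condition of \cite{GLS}.

\noindent\textbf{(V2)} Each $V_i$ is $C^2$ near $\Sigma_i$, and $\kappa_i:=\frac{S_W}{2N}\sum_j\Delta V_i(b_{i,j})\ne0$.

Put $\delta_i=k_iM_W-m_ia_i^\alpha$, and let $a_{i,*}$ be the value of $a_i$ at which $\delta_i=0$. If $\delta_i\kappa_i>0$, the target frequency is $\Lambda_i=(\kappa_i/\delta_i)^{1/2}$.

\begin{theorem}\label{thm:critical}
Assume $q=0$, (S), (V1) and (V2). There is $\Lambda_0$ such that \eqref{eq:system}--\eqref{eq:mass} has a solution whenever $\delta_i\kappa_i>0$ for $i=1,2$, $\Lambda_*\ge\Lambda_0$ and $\beta\le0$. As $\Lambda_*\to\infty$ these solutions form a peak family, with local maximum points $x_{i,j}$, and satisfy \eqref{eq:decay-main}. They satisfy \eqref{eq:location} under the additional hypothesis of Theorem~\ref{thm:noncritical}.
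\end{theorem}

The solutions in both theorems are positive if $p\ge4$. If $p<4$ and $\beta<0$ is fixed, no peak family consists of positive solutions (Proposition~\ref{prop:core}).

Under \eqref{eq:old}, it is shown in \cite{GLS} that $\lambda_i/\Lambda_i\to1$ in the critical case. Unlike existence, this conclusion does need a restriction. Set $D=\operatorname{dist}(\Sigma_1,\Sigma_2)$, $\epsilon_1=-1$, $\epsilon_N=1$ for $N\ge2$, and
\[
\varphi_1(\lambda)=\lambda^{5/12},\qquad \varphi_2(\lambda)=\frac{\lambda^{1/2}}{\log\lambda},\qquad
\varphi_N(\lambda)=\lambda^{\frac{4-N}4}(\log\lambda)^{\frac{N-2}2}\quad(N\ge3).
\]

\begin{theorem}\label{thm:threshold}
Assume $q=0$, (S), (V1) and (V2), and fix $\beta<0$. Consider any peak family with $\delta_i\kappa_i>0$, $\Lambda_1\le\Lambda_2$ and $\Lambda_1\to\infty$. Put $T=\log\varphi_N(\Lambda_2)/\sqrt{\Lambda_1}$. Then $\lambda_1/\Lambda_1\to1$, and the following hold.
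\begin{enumerate}
\item[(i)] If $\limsup T<D$, which is automatic for $N\ge5$, then $\lambda_2/\Lambda_2\to1$.
\item[(ii)] If $\liminf T>D$ and $\epsilon_N\kappa_2>0$, then $\lambda_2/\Lambda_2\to\infty$.
\item[(iii)] If $\liminf T>D$ and $\epsilon_N\kappa_2<0$, then $\lambda_2/\Lambda_2\to0$ and $\log\varphi_N(\lambda_2)/\sqrt{\Lambda_1}\to D$.
\end{enumerate}
\end{theorem}

In case (iii) the fast frequency saturates at a level set by the slow component. The same effect produces solutions on the other side of $a_{2,*}$.

\begin{corollary}\label{cor:side}
Assume $q=0$, $N\le4$, (S), (V1), (V2) and $\epsilon_N\kappa_2<0$, and fix $\beta<0$. If $\delta_1\kappa_1>0$ and $\Lambda_1$ is large, then \eqref{eq:system}--\eqref{eq:mass} is solvable for all $a_2$ in a two-sided neighborhood of $a_{2,*}$, depending on $a_1$. These solutions form a peak family as $\Lambda_1\to\infty$.
\end{corollary}

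We do not treat the borderline $T\to D$, the case $\kappa_i=0$, or uniqueness.

Sections~\ref{sec:approx}--\ref{sec:expansion} give a priori estimates for a projected problem. Theorems~\ref{thm:noncritical} and~\ref{thm:critical} are proved in Section~\ref{sec:degree}, and the last two results in Section~\ref{sec:critical}. The appendix extends the necessity theorem of \cite{GLS} to $p<4$.

\section{Approximate solutions and interaction estimates}\label{sec:approx}

\subsection{The projected problem}
Choose $\rho>0$ so that the balls $\overline B_{4\rho}(b_{i,j})$ are disjoint, and so that in each of them $V_i$ has the assumed regularity and only one critical point. Under (V2) we also require
\begin{equation}\label{eq:kappa}
\frac12\le\frac{\kappa_i(\xi)}{\kappa_i}\le2\quad\text{if }|\xi_{i,j}-b_{i,j}|\le\rho,\qquad \kappa_i(\xi):=\frac{S_W}{2N}\sum_j\Delta V_i(\xi_{i,j}).
\end{equation}
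Fix a large $C_0$. Parameters $(a,\beta,\lambda,\xi)$ are \emph{admissible} if
\[
\beta\le0,\qquad |\xi_{i,j}-b_{i,j}|\le\rho,\qquad C_0^{-1}\le a_i^{-\alpha}\lambda_i^q\le C_0 .
\]
Then $A_i\asymp\lambda_i^{N/4}$. We always take $\lambda_*$ large. Unless $\beta$ is said to be fixed, constants and $o(1)$ terms are uniform over admissible parameters as $\lambda_*\to\infty$. We write $i'=3-i$ and $\tau_i=e^{-c\sqrt{\lambda_i}}$, where $c>0$ may decrease from line to line. Thus $\tau_i$ absorbs powers of $\lambda_i$, but not of $\lambda_{i'}$.

Let $\chi\in C_c^\infty(B_{2\rho};[0,1])$ equal $1$ on $B_\rho$. Let $Y(y)=\zeta(y)y$, with $\zeta\in C_c^\infty(B_1)$ radial and normalized by $\int Y_l\,\partial_mW=-\delta_{lm}$. Define
\begin{gather*}
\omega_{i,j}=\lambda_i+V_i(\xi_{i,j}),\qquad A_{i,j}=(\omega_{i,j}/a_i)^{1/(p-2)},\qquad Y_{i,j}=Y\bigl(\sqrt{\omega_{i,j}}(x-\xi_{i,j})\bigr),\\
U_i=\sum_j\chi(x-\xi_{i,j})A_{i,j}W\bigl(\sqrt{\omega_{i,j}}(x-\xi_{i,j})\bigr),\qquad g_i=|\beta|u_i^{r-1}u_{i'}^r .
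\end{gather*}
A \emph{projected solution} is a nonnegative pair $u$, together with vectors $\gamma_{i,j}\in\R^N$, such that
\begin{equation}\label{eq:projected}
\begin{gathered}
-\Delta u_i+(V_i+\lambda_i)u_i+g_i=a_iu_i^{p-1}+\sum_j\omega_{i,j}A_{i,j}\,\gamma_{i,j}\cdot Y_{i,j},\\
\int u_iY_{i,j}=0,\qquad \|u_i-U_i\|_\infty\le\eta A_i,\qquad|\gamma_{i,j}|\le\eta .
\end{gathered}
\end{equation}
Here $\eta>0$ is a small constant, independent of the parameters. We have $u_i\ge(W(1)-\eta)A_{i,j}$ on the support of $Y_{i,j}$. Hence the two bounds in \eqref{eq:projected} make the right-hand side of the equation nonnegative. Projected solutions belong to $W^{2,s}_{\rm loc}$ for all $s<\infty$.

\subsection{Decay and moments of the coupling}
\begin{lemma}\label{lem:decay}
Every projected solution satisfies
\begin{gather}
u_i\le CA_i\sum_je^{-\sqrt{\lambda_i}|x-\xi_{i,j}|/2},\label{eq:decay}\\
\int_{\R^N\setminus\bigcup_jB_\rho(\xi_{i,j})}\bigl(|\nabla u_i|^2+\lambda_iu_i^2+g_iu_i\bigr)\le C\tau_i.\label{eq:exterior}
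\end{gather}
\end{lemma}
\begin{proof}
We have $a_iu_i^{p-2}=\lambda_i(u_i/A_i)^{p-2}$. For small $\eta$ and a large fixed $R_0$, this is at most $\lambda_i/2$ outside the balls $B_{R_0/\sqrt{\lambda_i}}(\xi_{i,j})$. In that region $-\Delta u_i+\frac12\lambda_iu_i+g_i\le0$, and comparison gives \eqref{eq:decay}. Test the same inequality with $\psi^2u_i$, where $\psi$ vanishes on the balls $B_{\rho/2}(\xi_{i,j})$ and equals $1$ outside the balls $B_\rho(\xi_{i,j})$. Then
\[
\int|\nabla(\psi u_i)|^2+\psi^2\bigl(\tfrac12\lambda_iu_i^2+g_iu_i\bigr)\le\int|\nabla\psi|^2u_i^2\le C\tau_i.\qedhere
\]
\end{proof}

In $B_{2\rho}(\xi_{i,j})$ the other component $v=u_{i'}$ therefore satisfies
\begin{equation}\label{eq:other}
\Delta v=g_{i'}+\mathfrak c(x)v,\qquad 0\le\mathfrak c\le2\lambda_{i'},\qquad 0\le v\le C\tau_{i'} .
\end{equation}

\begin{lemma}\label{lem:moments}
For every vector field $X\in C_c^\infty(B_{2\rho}(\xi_{i,j});\R^N)$,
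\[
\int_{B_{2\rho}(\xi_{i,j})}g_iu_i\le C\tau_{i'},\qquad \Bigl|\int g_iX\cdot\nabla u_i\Bigr|\le C\|X\|_{C^1}\tau_{i'} .
\]
\end{lemma}
\begin{proof}
Since $g_iu_i=g_{i'}v$, the first bound is \eqref{eq:exterior} for the index $i'$. Integrating $X\cdot\nabla(u_1^ru_2^r)$ by parts gives
\begin{equation}\label{eq:transfer}
\int g_iX\cdot\nabla u_i=-\frac1r\int g_{i'}v\operatorname{div}X-\int g_{i'}X\cdot\nabla v .
\end{equation}
By \eqref{eq:other}, the last integral equals
\[
\int\tfrac12|\nabla v|^2\operatorname{div}X-DX(\nabla v,\nabla v)-\mathfrak c\,v\,X\cdot\nabla v.
\]
Each term is controlled by \eqref{eq:exterior} for $i'$.
\end{proof}

\begin{lemma}\label{lem:modulation}
All but finitely many members of a peak family are projected solutions with $\gamma=0$ and $\xi_{i,j}\to b_{i,j}$.
\end{lemma}
\begin{proof}
Put $\xi_{i,j}=x_{i,j}+z/\sqrt{\lambda_i}$. The map $z\mapsto A_i^{-1}\int u_i(\xi_{i,j}+y/\sqrt{\omega_{i,j}})Y(y)\,dy$ converges locally uniformly to $\int W(z+y)Y(y)\,dy$. The limit vanishes at $0$ with derivative $-\mathrm{Id}$. Brouwer degree gives zeros $z\to0$, and then $\|u_i-U_i\|_\infty=o(A_i)$. The proof of \eqref{eq:decay} does not use the bounds on $a_i^{-\alpha}\lambda_i^q$. So \eqref{eq:mass} and dominated convergence give $a_i^{-\alpha}\lambda_i^q\to m_i/(k_iM_W)$, and the parameters are admissible.
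\end{proof}

\section{A scalar equation with absorption}\label{sec:scalar}

Let $L=-\Delta+1-(p-1)W^{p-2}$ and $\jy=(1+|y|^2)^{1/2}$. We use the following standard facts \cite{Kwong,Weinstein,CGNT}. One has $W\le Ce^{-|y|}$, $W''(0)<0$, $W'<0$ on $(0,\infty)$, and $W'/W\to-1$ at infinity. The kernel of $L$ is spanned by the $\partial_lW$, and $LW=-(p-2)W^{p-1}$. Since $W$ minimizes $\|w\|_{H^1}/\|w\|_p$, the form $\langle Lh,h\rangle$ is nonnegative on $\{\int W^{p-1}h=0\}$.

A null vector of this restricted form has $Lh\in\R W^{p-1}$, and testing with $W$ gives $Lh=0$. The potential $W^{p-2}$ is a compact perturbation, so
\begin{equation}\label{eq:coercive}
\|h\|_{H^1}^2\le C\Bigl[\langle Lh,h\rangle+C\Bigl(\int W^{p-1}h\Bigr)^2\Bigr]\qquad\text{whenever }\int hY=0 .
\end{equation}

\begin{lemma}\label{lem:scalar}
There are $d_0,C>0$ and a function $\vartheta$ with $\vartheta(d)\to0$ as $d\to0$ such that the following holds. Let $w\in H^2(\R^N)$ and $F,G\in L^2(\R^N)$ have compact support, with $w,G\ge0$ and
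\begin{equation}\label{eq:scalar}
-\Delta w+w+G=w^{p-1}+\gamma\cdot Y+F .
\end{equation}
Suppose that $h=w-W$ satisfies $\int hY=0$ and $d:=\|h\|_\infty\le d_0$. Put
\[
\cI=\int Gw,\qquad \cT=\int G\,y\cdot\nabla w,\qquad \varepsilon=\|\jy F\|_2 .
\]
Then
\begin{gather}
\|h\|_{H^1}^2+|\gamma|^2\le C\varepsilon^2+\vartheta(d)(\cI+|\cT|),\label{eq:stable}\\
\int w^2=M_W+\alpha\cI+\cT-\int F(\alpha w+y\cdot\nabla w)+O\bigl(\|h\|_{H^1}^2+|\gamma|^2\bigr).\label{eq:scalar-mass}
\end{gather}
\end{lemma}
\begin{proof}
The function $\vartheta$ may change from line to line. Set $\sigma=\min\{1,p-2\}$ and
\[
\cN=w^{p-1}-W^{p-1}-(p-1)W^{p-2}h,\qquad \Phi=\tfrac1p(w^p-W^p)-W^{p-1}h .
\]
Then
\begin{equation}\label{eq:remainders}
|\cN|\le C|h|^{1+\sigma},\qquad W|\cN|\le CW^\sigma h^2,\qquad|\Phi|\le Ch^2 .
\end{equation}
For $p<3$ the middle bound follows from $|(1+t)^{p-1}-1-(p-1)t|\le Ct^2$, $t\ge-1$. The equation for $h$ is
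\begin{equation}\label{eq:h}
Lh=-G+\gamma\cdot Y+F+\cN .
\end{equation}

We first estimate $h$ in terms of $J=\int G\jy W$. Testing \eqref{eq:h} with the even function $\jy W$ gives $J\le C(d+\varepsilon)$. Hence $J^2\le C(dJ+\varepsilon^2)$. Testing with $\partial_lW$ and with $W$ gives
\[
|\gamma|+\Bigl|\int W^{p-1}h\Bigr|\le C\bigl(J+\varepsilon+d^\sigma\|h\|_2\bigr).
\]
Because $w\ge0$, we have $-h\le\min\{d,W\}\le\vartheta(d)\jy W$. Because $G\ge0$, testing with $h$ now gives
\[
\langle Lh,h\rangle\le\vartheta(d)J+\varepsilon\|h\|_2+Cd^\sigma\|h\|_2^2 .
\]
By \eqref{eq:coercive}, for small $d$,
\begin{equation}\label{eq:hJ}
\|h\|_{H^1}^2+|\gamma|^2\le C\varepsilon^2+\vartheta(d)J .
\end{equation}

Next we bound $J$. Test \eqref{eq:h} with $y\cdot\nabla h$, using
\[
\int(-\Delta h+h)\,y\cdot\nabla h=-\frac{N-2}2\int|\nabla h|^2-\frac N2\int h^2
\]
and $(w^{p-1}-W^{p-1})\nabla h=\nabla\Phi-\cN\nabla W$. With \eqref{eq:remainders} this yields
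\[
\Bigl|\int G\,y\cdot\nabla h\Bigr|\le C\bigl(\|h\|_{H^1}^2+|\gamma|^2+\varepsilon^2\bigr).
\]
We have $w\ge W/2$ for $|y|\le1$, and $-y\cdot\nabla W\ge c\jy W$ for $|y|\ge1$. Thus $\jy W\le C(w-y\cdot\nabla W)$ everywhere, and
\[
J\le C\Bigl(\cI-\cT+\int G\,y\cdot\nabla h\Bigr)\le C(\cI+|\cT|+\varepsilon^2)+\vartheta(d)J .
\]
Absorbing the last term and returning to \eqref{eq:hJ} proves \eqref{eq:stable}.

Finally let $\mathcal S(w)=\frac12\|w\|_{H^1}^2-\frac1p\int w^p$. Multiplying \eqref{eq:scalar} by $\alpha w+y\cdot\nabla w$ gives
\[
2(q+1)\mathcal S(w)-\int w^2=\int(\gamma\cdot Y+F-G)(\alpha w+y\cdot\nabla w).
\]
In the same way $2(q+1)\mathcal S(W)=M_W$. Moreover $\mathcal S(w)-\mathcal S(W)=\frac12\|h\|_{H^1}^2-\int\Phi$, and by parity the term containing $\gamma$ is $O(|\gamma|\|h\|_{H^1})$. This proves \eqref{eq:scalar-mass}.
\end{proof}

\section{The center and mass equations}\label{sec:expansion}

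Take a projected solution and fix a peak $(i,j)$. Drop these indices from $\xi,\omega,A,\gamma$, write $\chi$ for $\chi(\cdot-\xi)$, and set
\[
x(y)=\xi+\frac y{\sqrt\omega},\qquad w=\frac{(\chi u_i)(x(y))}A,\qquad G=\frac{(\chi g_i)(x(y))}{\omega A},\qquad P=\frac{V_i(x(y))-V_i(\xi)}\omega .
\]
Then $w\le Ce^{-|y|/3}$, and \eqref{eq:scalar} holds with $F=-Pw+E$, where
\[
E=(\omega A)^{-1}\bigl[-2\nabla\chi\cdot\nabla u_i-u_i\Delta\chi+a_i(\chi-\chi^{p-1})u_i^{p-1}\bigr](x(y)).
\]
Lemma~\ref{lem:decay} gives $\|\jy E\|_2\le C\tau_i$. Also $P(0)=0$ and $|\nabla P|\le C\lambda_i^{-3/2}$ for $|y|\le2\rho\sqrt\omega$. Hence $\varepsilon\le C\lambda_i^{-3/2}$. Define
\begin{equation}\label{eq:Theta}
I=\int\chi^2g_iu_i\,dx,\qquad \Theta=-\alpha I-\int\chi g_i\,(x-\xi)\cdot\nabla(\chi u_i)\,dx .
\end{equation}
A change of variables gives $(\cI,\alpha\cI+\cT)=a_i^\alpha\omega^{-q-1}(I,-\Theta)$, and the factor is comparable to $\lambda_i^{-1}$. Lemma~\ref{lem:moments}, with $X=\chi^2(x-\xi)$ and $X=\chi^2e_l$, shows that
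\begin{equation}\label{eq:small-moments}
I+|\Theta|\le C\tau_{i'},\qquad\Bigl|\int G\nabla w\Bigr|\le C\lambda_i^{-3/2}\tau_{i'} .
\end{equation}
Since $\|h\|_\infty\le\eta+o(1)$ for $h=w-W$, Lemma~\ref{lem:scalar} applies:
\begin{equation}\label{eq:H1}
\|h\|_{H^1}^2+|\gamma|^2\le C\lambda_i^{-3}+C\vartheta(\|h\|_\infty)\frac{I+|\Theta|}{\lambda_i}=o(\lambda_i^{-1}).
\end{equation}

\subsection{Uniform convergence}
We use the following case of a theorem of Soave, Tavares, Terracini and Zilio \cite[Theorem~1.2]{STTZ}, which extends \cite{NTTV}. Consider a family of nonnegative solutions of
\begin{equation}\label{eq:STTZ}
-\Delta v_l=f_l-Kv_l^{r-1}v_{3-l}^r,\qquad l=1,2,
\end{equation}
in a ball, with arbitrary constants $K\ge0$. Suppose that $v_l$ and $f_l$ are uniformly bounded and, if $r<2$, that $|f_l|\le Cv_l^{r-1}$. Then the family is bounded in $C^{0,1/2}$ on compact subsets.

Let $\cX$ be the Banach space of continuous functions with finite norm $\|\phi\|_\cX=\sup e^{|x|}|\phi(x)|$.

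\begin{proposition}\label{prop:uniform}
Projected solutions satisfy $\|A_i^{-1}(u_i-U_i)\|_\cX+|\gamma_{i,j}|=o(1)$. A maximum point $x_{i,j}$ of $u_i$ in $\overline B_\rho(\xi_{i,j})$ satisfies $|x_{i,j}-\xi_{i,j}|=o(\lambda_i^{-1})$.
\end{proposition}
\begin{proof}
On any fixed ball, $v_l=u_l(x(y))/A$ solves \eqref{eq:STTZ} with $K=|\beta|/a_i$ and
\[
f_i=v_i^{p-1}-(1+P)v_i+\gamma\cdot Y,\qquad |f_{i'}|\le2\lambda_{i'}v_{i'} .
\]
The function $v_i$ is bounded, and bounded away from zero on the support of $Y$. Also $v_{i'}\le C\tau_{i'}$, so $\lambda_{i'}v_{i'}^s$ is bounded for each $s>0$. The hypotheses on $f_l$ therefore hold. The H\"older bound and \eqref{eq:H1} give $h\to0$ locally uniformly. Outside the balls $B_{R/\sqrt{\lambda_i}}(\xi_{i,j})$, \eqref{eq:decay} gives $e^{|x|}(u_i+U_i)\le CA_ie^{-R/4}$. This proves the first assertion.

By \eqref{eq:other}, $v_{i'}^r$ is subharmonic. Since $w\asymp1$ in $B_2$, the mean value inequality gives $\sup_{B_1}G\le C\int_{B_2}Gw\le C\cI$. Interior estimates for \eqref{eq:h} now yield
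\[
\|\nabla h\|_{L^\infty(B_{1/2})}\le C\bigl(\|h\|_2+|\gamma|+\lambda_i^{-3/2}+\cI\bigr)=o(\lambda_i^{-1/2}).
\]
Write $x_{i,j}=x(y_*)$. Then $y_*\to0$ by the first assertion, and $c|y_*|\le|\nabla W(y_*)|=|\nabla h(y_*)|=o(\lambda_i^{-1/2})$.
\end{proof}

\subsection{Expansions}
\begin{proposition}\label{prop:expansions}
At each peak of a projected solution,
\begin{gather}
(\mathrm{Id}+o(1))\,\omega^{3/2}\gamma=\frac12\int\nabla V_i(x(y))w^2\,dy+O(\tau_1+\tau_2),\label{eq:center}\\
\int w^2=M_W+O\bigl(\lambda_i^{-3/2}+\lambda_i^{-1}\tau_{i'}\bigr).\label{eq:mass1}
\end{gather}
In particular $\omega^{3/2}\gamma=\frac12M_W\nabla V_i(\xi)+o(1)$. If $V_i$ is $C^2$ near $\Sigma_i$, then
\begin{equation}\label{eq:mass2}
\int w^2=M_W+(q-1)\frac{S_W\Delta V_i(\xi)}{2N\lambda_i^2}-\frac{a_i^\alpha\Theta}{\omega^{q+1}}+o\Bigl(\frac1{\lambda_i^2}+\frac{I+|\Theta|}{\lambda_i}\Bigr).
\end{equation}
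\end{proposition}
\begin{proof}
Testing \eqref{eq:scalar} with $\nabla w$ gives
\[
-\int(\gamma\cdot Y)\nabla w=\frac12\int w^2\nabla P+\int(E-G)\nabla w.
\]
With \eqref{eq:small-moments} and the normalization of $Y$, this is \eqref{eq:center}. Next,
\[
-\int F(\alpha w+y\cdot\nabla w)=\int\bigl(qP-\tfrac12y\cdot\nabla P\bigr)w^2+O(\tau_i)=O(\lambda_i^{-3/2}),
\]
so \eqref{eq:mass1} follows from \eqref{eq:scalar-mass} and \eqref{eq:H1}. Replacing $w^2$ by $W^2$ on $|y|\le2\rho\sqrt\omega$ changes the last integral by at most $C\lambda_i^{-3/2}\|h\|_2\le C(\lambda_i^{-3}+\|h\|_2^2)$. If $V_i$ is $C^2$, expand $P$ to second order. The linear part drops out by parity, and the rest contributes $(q-1)S_W\Delta V_i(\xi)/(2N\omega^2)+o(\omega^{-2})$. Since $\|h\|_\infty\to0$ by Proposition~\ref{prop:uniform}, \eqref{eq:H1} gives \eqref{eq:mass2}.
\end{proof}

Restoring the indices, we have from \eqref{eq:exterior}
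\begin{equation}\label{eq:total}
a_i^\alpha\int u_i^2=\sum_j\omega_{i,j}^q\int w_{i,j}^2+O(\tau_i).
\end{equation}
If $q=0$ and (V2) holds, the mass defect $\cM_i:=k_iM_W-a_i^\alpha\int u_i^2$ thus satisfies
\begin{align}
\lambda_i^2\cM_i&=\kappa_i(\xi)+o(1)+a_i^\alpha\lambda_i\sum_j\bigl[\Theta_{i,j}+o(I_{i,j}+|\Theta_{i,j}|)\bigr]\label{eq:defect}\\
&=\kappa_i(\xi)+o(1)+O(\lambda_i\tau_{i'}).\label{eq:defect-rough}
\end{align}
In this case the mass constraint reads $\cM_i=\delta_i$.

\section{The two mass constraints}\label{sec:degree}

\subsection{The degree of the projected problem}
Fix $a$ and write $z=(\lambda,\xi)$. Let $\mathcal B$ be the set of $(\phi,\gamma)$ with $\|\phi_i\|_\cX<\eta$ and $|\gamma_{i,j}|<\eta$. For $(\phi,\gamma)\in\overline{\mathcal B}$ put $\hat u_i=U_i+A_i\phi_i$, and solve
\[
-\Delta u_i+(V_i+\lambda_i)u_i+|\beta||\hat u_{i'}|^r|u_i|^{r-2}u_i=a_i(\hat u_i)_+^{p-1}+\sum_j\omega_{i,j}A_{i,j}\gamma_{i,j}\cdot Y_{i,j}.
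\]
The associated functional is strictly convex and coercive, so there is a unique finite-energy solution. As noted after \eqref{eq:projected}, the right-hand side is nonnegative. Comparison gives $0\le u_i\le C'e^{-(p-1)|x|}$, with $C'$ locally bounded in $z$. Define
\[
\mathcal K_{\beta,z}(\phi,\gamma)=\Bigl(\frac{u_i-U_i}{A_i},\ \gamma_{i,j}-\int\phi_iY_{i,j}\Bigr)_{i,j}.
\]
Since $p-1>1$, the decay bound and local elliptic estimates make this map compact for $(\beta,z)$ in compact sets. Compactness and uniqueness give continuity in all variables. Its fixed points are projected solutions. By Proposition~\ref{prop:uniform}, none lies on $\partial\mathcal B$.

\begin{lemma}\label{lem:degree}
We have $\deg(\mathrm{Id}-\mathcal K_{0,z},\mathcal B,0)=\pm1$.
\end{lemma}
\begin{proof}
Put $\bar U_i=U_i/A_i$, $\mathcal A_i=\lambda_i^{-1}(-\Delta+V_i)+1$ and $\mathcal L_i=\mathcal A_i-(p-1)\bar U_i^{p-2}$. We claim that, for $\phi,f\in\cX$,
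\begin{equation}\label{eq:linear}
\mathcal L_i\phi=f+\sum_j\gamma_j\cdot Y_{i,j},\quad\int\phi Y_{i,j}=0\quad\Longrightarrow\quad\|\phi\|_\cX+|\gamma|\le C\|f\|_\cX .
\end{equation}
Otherwise there is a sequence with $\lambda_i\to\infty$, $\|\phi\|_\cX+|\gamma|=1$ and $\|f\|_\cX\to0$. Rescaling at a peak gives a bounded limit with $L\phi_\infty=\gamma_\infty\cdot Y$ and $\int\phi_\infty Y=0$. Since $(-\Delta+1)\phi_\infty\in L^2$, this limit lies in $H^2$. Testing with $\nabla W$ gives $\gamma_\infty=0$, and then $\phi_\infty=0$ by nondegeneracy. Outside the balls $B_{R/\sqrt{\lambda_i}}(\xi_{i,j})$, with $R$ large and fixed, $\mathcal L_ie^{-|x|}\ge\frac12e^{-|x|}$. The maximum principle gives $\|\phi\|_\cX\to0$, a contradiction.

For $\beta=0$, the fixed point equation is the case $s=1$ of
\[
\phi_i=\mathcal A_i^{-1}\Bigl[(p-1)\bar U_i^{p-2}\phi_i+\sum_j\frac{\omega_{i,j}A_{i,j}}{\lambda_iA_i}\gamma_{i,j}\cdot Y_{i,j}+sf_i(\phi_i)\Bigr],\qquad\int\phi_iY_{i,j}=0,
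\]
where $f_i(\phi)=(\bar U_i+\phi)_+^{p-1}-(p-1)\bar U_i^{p-2}\phi-\mathcal A_i\bar U_i$. This is a compact homotopy, and $\|f_i(\phi_i)\|_\cX\le C\eta^{1+\sigma}+o(1)$ on $\overline{\mathcal B}$. For small $\eta$, \eqref{eq:linear} excludes solutions on $\partial\mathcal B$ for all $s\in[0,1]$. At $s=0$ the problem is linear and has only the zero solution.
\end{proof}

\begin{proposition}\label{prop:criterion}
Fix $a$ and $\beta\le0$. Let $\mathcal R=\prod_i[L_i^-,L_i^+]$ consist of admissible frequencies, with $\min_iL_i^-$ large. Suppose that there are signs $s_i$ such that every projected solution with $\lambda\in\mathcal R$ satisfies
\[
\pm s_i\Bigl(\int u_i^2-m_i\Bigr)>0\qquad\text{if }\lambda_i=L_i^\pm .
\]
Then there is a projected solution with $\lambda\in\mathcal R$ and $\gamma=0$ that satisfies \eqref{eq:mass}. Its centers satisfy $\xi_{i,j}=b_{i,j}+o(1)$.
\end{proposition}
\begin{proof}
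Let $\mathcal D=\operatorname{int}\mathcal R\times\prod B_\rho(b_{i,j})$. On the closure of $\mathcal B\times\mathcal D$ consider $(\mathrm{Id}-\mathcal K_{\beta,z},\Psi)$, where
\[
\Psi=\Bigl(s_i\Bigl(\int\hat u_i^2-m_i\Bigr),\ \omega_{i,j}^{3/2}\gamma_{i,j}\Bigr)_{i,j}.
\]
This is a compact perturbation of the identity. Deform $\Psi$ linearly into
\[
\Psi_0(z)=\bigl(\lambda_i-\tfrac12(L_i^-+L_i^+),\ \nabla V_i(\xi_{i,j})\bigr)_{i,j}.
\]
A zero of the homotopy is a projected solution, so $(\phi,\gamma)\notin\partial\mathcal B$. The hypothesis excludes $\lambda_i=L_i^\pm$. If $|\xi_{i,j}-b_{i,j}|=\rho$, Proposition~\ref{prop:expansions} gives $\gamma_{i,j}\cdot\nabla V_i(\xi_{i,j})>0$, which is also excluded.

Now fix $z_0$ in the convex set $\mathcal D$. Keeping $\Psi_0$, deform $\mathcal K_{\beta,z}$ through $\mathcal K_{s\beta,z_0+s(z-z_0)}$ into $\mathcal K_{0,z_0}$. Again there is no zero on the boundary. By the product formula, Lemma~\ref{lem:degree} and (V1), the degree is
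\[
\pm\prod_{i,j}\deg(\nabla V_i,B_\rho(b_{i,j}),0)\ne0 .
\]
At a zero of the original map, \eqref{eq:center} gives $\nabla V_i(\xi_{i,j})=o(1)$. Hence $\xi_{i,j}=b_{i,j}+o(1)$.
\end{proof}

\subsection{Proofs of the existence theorems}
\begin{proof}[Proof of Theorem~\ref{thm:noncritical}]
Take $L_i^-=\Lambda_i/2$ and $L_i^+=2\Lambda_i$. These frequencies are admissible, and \eqref{eq:mass1} and \eqref{eq:total} give $\int u_i^2=m_i(\lambda_i/\Lambda_i)^q(1+o(1))$. Proposition~\ref{prop:criterion} provides a solution. The profile and \eqref{eq:decay-main} follow from Proposition~\ref{prop:uniform} and \eqref{eq:decay}.

Expanding $\omega_{i,j}^q$ in \eqref{eq:total} and taking the power $1/q$, we get
\[
\Lambda_i=\lambda_i+\frac1{k_i}\sum_jV_i(\xi_{i,j})+O(\lambda_i^{-1/2}+\tau_{i'}).
\]
Thus $\lambda_i=\Lambda_i-\overline V_i+o(1)$. By \eqref{eq:mass2}, $\lambda_i^{-1/2}$ can be replaced by $\lambda_i^{-1}$ if $V_i$ is $C^2$.

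Suppose that $V_i$ is $C^3$. By \eqref{eq:H1}, $\int yw^2=o(\lambda_i^{-1/2})$. Taylor expansion in \eqref{eq:center}, with $\gamma=0$, therefore gives
\[
(M_W+o(1))\nabla V_i(\xi_{i,j})+\frac{S_W}{2N\lambda_i}\nabla\Delta V_i(b_{i,j})=o(\lambda_i^{-1})+O(\tau_1+\tau_2).
\]
If the Hessian is invertible, this proves \eqref{eq:location} for $\xi_{i,j}$, and hence for $x_{i,j}$ by Proposition~\ref{prop:uniform}. Inserting it in $V_i(\xi_{i,j})$ proves \eqref{eq:freq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
All frequencies are admissible, since $q=0$ and $a_i$ is near $a_{i,*}$. Take $L_i^-=\Lambda_*/2$ and $L_i^+=(\Lambda^*)^2$ for both $i$. If $\lambda_i=L_i^-$, then $\lambda_i\le\lambda_{i'}$, so $\lambda_i\tau_{i'}=o(1)$. By \eqref{eq:defect-rough} and \eqref{eq:kappa},
\[
\cM_i/\delta_i\ge\bigl(\tfrac12+o(1)\bigr)\Lambda_i^2/\lambda_i^2>1 .
\]
If $\lambda_i=L_i^+$, then \eqref{eq:defect-rough} gives $\cM_i=o(\lambda_i^{-1})=o(\Lambda_i^{-2})$, so $\cM_i/\delta_i<1$. Proposition~\ref{prop:criterion} applies. The proofs of the profile, \eqref{eq:decay-main} and \eqref{eq:location} given above did not use $q\ne0$.
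\end{proof}

\subsection{Positivity}
If $p\ge4$, the coefficient $|\beta|u_i^{r-2}u_{i'}^r$ is bounded, and $u_i>0$ by the strong maximum principle. For $p<4$ we use the usual dead-core barrier; compare \cite{GZ,TVY}.

\begin{proposition}\label{prop:core}
Let $p<4$ and fix $\beta<0$. In a peak family with $\lambda_1\le\lambda_2$, the component $u_2$ eventually vanishes in a ball around each peak of $u_1$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:modulation} and put $s=\lambda_1^{-1/2}$. In $B_{2s}(\xi_{1,j})$ we have $u_1\ge1$. So \eqref{eq:other} gives $\Delta u_2\ge|\beta|u_2^{r-1}$ and $u_2\le C\tau_2$ there. For a small fixed $\theta>0$, the function $\psi=\theta(|x-\xi_{1,j}|-s)_+^{2/(2-r)}$ satisfies $\Delta\psi\le|\beta|\psi^{r-1}$. It exceeds $u_2$ on the boundary, since $\tau_2$ is smaller than every power of $s$. Hence $u_2\le\psi$ in this ball.
\end{proof}

\section{The frequencies in the \texorpdfstring{$L^2$}{L2}-critical case}\label{sec:critical}

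In this section $q=0$, (V2) holds and $\beta<0$ is fixed. Thus $r=1+2/N$ and $\alpha=N/2$. A fast peak acts on the slow component as a small absorbing obstacle. We use this to find the sign and size of the sum in \eqref{eq:defect}. Put $\theta_1=3$ and $\theta_N=2$ for $N\ge2$.

\begin{proposition}\label{prop:interaction}
Consider a sequence of projected solutions with $\lambda_*\to\infty$ and $D_\xi:=\min_{j,l}|\xi_{1,j}-\xi_{2,l}|\to D'$. There are numbers $Z\ge0$ and $H=e^{-(D'+o(1))\sqrt{\lambda_1}}$ such that
\[
\lambda_2^2\cM_2=\kappa_2(\xi)+\epsilon_NZ+o(1),\qquad Z\le C\bigl(H\varphi_N(\lambda_2)\bigr)^{\theta_N},
\]
and $Z\to\infty$ along every subsequence on which $H\varphi_N(\lambda_2)\to\infty$.
\end{proposition}
\begin{proof}
Write $\lambda=\lambda_2$, $\ell=\lambda_1$ and $v=u_1$. Fix a small $c_0>0$. For the terms of the sequence with $\lambda\le e^{c_0\sqrt\ell}$, \eqref{eq:defect-rough} allows us to take $Z=0$ and $H=e^{-D'\sqrt\ell}$, and then $H\varphi_N(\lambda)\to0$. We may therefore assume $\lambda>e^{c_0\sqrt\ell}$, so that $\ell\le C\log^2\lambda$.

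Fix $n\ge2$ with $nc_0>2D'$, and set
\[
R=\ell^{-1},\qquad t=M\lambda^{-1/2}\log\lambda .
\]
By \eqref{eq:decay} we can fix $M\ge1$ so that $g_1\le\lambda^{-n}$ outside the balls $B_t(\xi_{2,j})$. Let $H_j$ be the maximum of $v$ on $\overline B_R(\xi_{2,j})$, and $H=\max_jH_j$.

\smallskip\noindent\emph{Step 1: the size of $H$.}
Let $0<\nu<1$. By Proposition~\ref{prop:uniform}, $a_1v^{p-2}\le(1-\nu^2)\ell$ outside balls of radius $C_\nu/\sqrt\ell$ around the $\xi_{1,j}$. Comparison gives $v\le C_\nu' A_1\sum_je^{-\nu\sqrt\ell|x-\xi_{1,j}|}$. Letting $\nu\uparrow1$ proves the upper bound for $H$.

Now let $1<\nu<2$, and let $\xi'=\xi_{1,j}$ and $\xi''=\xi_{2,l}$ realize $D_\xi$. The annulus $C_\nu/\sqrt\ell<|x-\xi'|<D_\xi-t$ misses all the balls $B_t(\xi_{2,j})$. There $(-\Delta+\ell+C)v\ge-\lambda^{-n}$, and $v\ge1$ on the inner boundary. If $C_\nu$ is large, the function
\[
\underline v=e^{-\nu\sqrt\ell|x-\xi'|}-e^{-\nu\sqrt\ell(D_\xi-t)}
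\]
satisfies $(-\Delta+\ell+C)\underline v\le-\ell e^{-\nu\sqrt\ell D_\xi}\le-\lambda^{-n}$ in the annulus. Hence $v\ge\underline v$. Evaluate this on the segment $[\xi',\xi'']$ at distance $R$ from $\xi''$. We get $H\ge c\ell^{-1/2}e^{-\nu\sqrt\ell D_\xi}$, and $\nu\downarrow1$ proves the lower bound.

\smallskip
Fix $j$, move $\xi_{2,j}$ to the origin, and let $I,\Theta$ be the quantities \eqref{eq:Theta} at this peak. By \eqref{eq:defect}, it remains to find $Z_j$ such that
\begin{equation}\label{eq:goal}
\lambda\Theta=\epsilon_NZ_j+o(1+Z_j),\qquad\lambda I\le C(1+Z_j),\qquad0\le Z_j\le C(H_j\varphi_N(\lambda))^{\theta_N},
\end{equation}
and such that $Z_j\to\infty$ whenever $H_j\varphi_N(\lambda)\to\infty$.

\smallskip\noindent\emph{Step 2: a formula for $\Theta$.}
Put $\mu=g_1\mathbf 1_{B_t}$, $Q=\int\mu$ and $I_0=\int\mu v$. Apply \eqref{eq:transfer} with $X=\chi^2x$. Since $v$ is bounded in $H^1(B_{2\rho})$,
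\[
I=I_0+O(\lambda^{-n}),\qquad\Theta=\Bigl(\frac Nr-\frac N2\Bigr)I_0+\int\mu\,x\cdot\nabla v+O(\lambda^{-n}).
\]
Testing $\Delta v\ge\mu$ with a cutoff between $B_s$ and $B_{2s}$ gives
\begin{equation}\label{eq:flux}
Q\le Cs^{N-2}H_j\qquad(t\le s\le R/2).
\end{equation}
Introduce the fundamental solution $\Gamma(x)=|S^{N-1}|^{-1}\int_{|x|}^{2R}s^{1-N}ds$, where $|S^0|=2$, and set $\psi=v+\Gamma*\mu$. In $B_R$ we have $\Gamma*\mu\ge0$ and, by \eqref{eq:other}, $0\le\Delta\psi\le2\ell H_j+\lambda^{-n}$. By \eqref{eq:flux} with $s=R/2$, $\psi\le CH_j$ on $\partial B_R$. Consequently
\begin{equation}\label{eq:psi}
0\le\psi\le CH_j\ \text{ in }B_R,\qquad|\nabla\psi|\le C(H_j+\lambda^{-n})/R\ \text{ in }B_{R/2}.
\end{equation}
Substitute $v=\psi-\Gamma*\mu$ and symmetrize the double integral. This gives
\begin{equation}\label{eq:formula}
\Theta=\frac{N(N-2)}{2(N+2)}I_0+J_0+O\Bigl(\frac tRQH_j+\lambda^{-n}\Bigr),\qquad J_0=\frac1{2|S^{N-1}|}\iint\frac{\mu(x)\mu(x')}{|x-x'|^{N-2}} .
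\end{equation}
Since $|x|^{2-N}\le C\Gamma(x)$ on $B_{2t}$, we have $I_0+J_0\le C\int\mu\psi\le C\ell H_j^2$. If $H_j<1/\lambda$, then \eqref{eq:goal} holds with $Z_j=0$, and $H_j\varphi_N(\lambda)\to0$.

Assume from now on that $H_j\ge1/\lambda$. The subharmonic function $v$ attains $H_j$ on $\partial B_R$. Its mean over this sphere is at least $cH_j$. This is clear for $N=1$. For $N\ge2$ it follows from the Harnack inequality in $B_{2R}\setminus B_{R/2}$, where $|\Delta v|\le2\ell v+\lambda^{-n}$. Since $\psi\ge v$ and $R^2\Delta\psi=o(H_j)$, we get $\psi(0)\ge cH_j$. By \eqref{eq:psi},
\begin{equation}\label{eq:balance}
v+\Gamma*\mu\asymp H_j\qquad\text{in }B_t .
\end{equation}
As $\Gamma$ is radially decreasing, we also have
\begin{equation}\label{eq:average}
\int_{B_s}\Gamma*\mu\le Q\int_{B_s}\Gamma\le CQs^N\Gamma(s)\qquad(0<s\le t).
\end{equation}

\smallskip\noindent\emph{Step 3: $N=1$.}
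Here $r=3$ and $\int u_2^3\le C\lambda^{1/4}$. Put $Z_j=\lambda I_0/6$. Then $Z_j\le CH_j^3\lambda^{5/4}$, and H\"older's inequality gives
\[
Q\le C\lambda^{1/12}I_0^{2/3}\le C\lambda^{-7/12}Z_j^{2/3}.
\]
By \eqref{eq:flux}, $J_0\le CtQ^2\le CtQH_j/R$. Moreover $\lambda tQH_j/R\le C\lambda^{-1/12}(\log\lambda)^3Z_j^{2/3}$. The coefficient of $I_0$ in \eqref{eq:formula} is $-1/6$, so \eqref{eq:goal} follows.

On $B_s$ with $s=\lambda^{-1/2}$ we have $u_2^3\ge c\lambda^{3/4}$. Hence $\min_{B_s}v\le C\lambda^{-5/12}Z_j^{1/3}$. Since $\Gamma*\mu\le Q$, \eqref{eq:balance} gives $H_j\lambda^{5/12}\le C(Z_j^{1/3}+Z_j^{2/3})$. This proves the required divergence of $Z_j$.

\smallskip\noindent\emph{Step 4: $N=2$.}
Here $r=2$ and $J_0=Q^2/(4\pi)$. With $s=\lambda^{-1/2}$ we have $u_2^2\ge cs^{-2}$ on $B_s$, so $\min_{B_s}v\le CQ$. By \eqref{eq:decay} and \eqref{eq:other}, $0\le\Delta v\le C(s+|x|)^{-2}v$ in $B_R$. The Harnack inequality on $B_s$ and on dyadic annuli gives
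\[
v\le CQ(1+|x|/s)^C\qquad\text{in }B_t .
\]
Together with \eqref{eq:decay}, this yields $I_0\le CQ^2$. Averaging \eqref{eq:balance} over $B_s$ and using \eqref{eq:average} gives $H_j\le CQ\log\lambda$. Conversely, $\Gamma*\mu\ge Q\Gamma(2t)\ge cQ\log\lambda$ in $B_t$. Thus $Q\asymp H_j/\log\lambda$, and $tQH_j/R=o(Q^2)$. We take $Z_j=\lambda J_0\asymp(H_j\varphi_2(\lambda))^2$.

\smallskip\noindent\emph{Step 5: $N\ge3$.}
Now the coefficient of $I_0$ is positive, and $J_0\asymp\int\mu\,(\Gamma*\mu)$. By \eqref{eq:balance},
\[
Z_j:=\lambda\Bigl(\frac{N(N-2)}{2(N+2)}I_0+J_0\Bigr)\asymp\lambda\int\mu\psi\asymp\lambda QH_j .
\]
It suffices to prove $Q\asymp t^{N-2}H_j$, because $\lambda t^{N-2}\asymp\varphi_N(\lambda)^2$. The upper bound is \eqref{eq:flux}.

For the lower bound let $s=\frac1{20}\lambda^{-1/2}\log\lambda$. On $B_s$ we have $W(\sqrt\omega x)\ge2\lambda^{-1/10}$. By \eqref{eq:H1}, the set $\{y:|h|>\lambda^{-1/10}\}$ has measure $o(1)$. So $u_2\ge c\lambda^{N/4-1/10}$ on a set $\Omega\subset B_s$ with $|\Omega|\ge|B_s|/2$. Since $Nr/4\ge5/4$ and $r\le5/3$, we get $u_2^r\ge c\lambda^{13/12}\ge s^{-2}$ on $\Omega$. As $v\le1$ and $r<2$, it follows that $\mu\ge|\beta|s^{-2}v$ there. Integrating \eqref{eq:balance} over $\Omega$ and using \eqref{eq:average}, we obtain $s^NH_j\le Cs^2Q$, as needed.
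\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Apply Lemma~\ref{lem:modulation} and put $t_i=\lambda_i/\Lambda_i$. Since $\cM_i=\kappa_i\Lambda_i^{-2}$, \eqref{eq:defect-rough} gives
\[
t_i^2=1+o(1)+O(\lambda_i\tau_{i'}).
\]
Along terms with $\lambda_1\le\lambda_2$ this shows $t_1\to1$. Along the others it shows $t_2\to1$. Then $\lambda_1\tau_2\le t_1\Lambda_2\tau_2=o(t_1)$, and again $t_1\to1$. Proposition~\ref{prop:interaction} now gives
\begin{equation}\label{eq:t2}
t_2^2=1+o(1)+\epsilon_NZ/\kappa_2,\qquad H=e^{-(D+o(1))\sqrt{\Lambda_1}} .
\end{equation}

(i) If $N\ge5$, then $\varphi_N$ is bounded and $Z\to0$. If $N\le4$, then $\varphi_N(\lambda_2)^{\theta_N}\le C(1+t_2)^{5/4}\varphi_N(\Lambda_2)^{\theta_N}$ and $H\varphi_N(\Lambda_2)\to0$. So $Z=o((1+t_2)^{5/4})$. In both cases \eqref{eq:t2} forces $t_2\to1$.

In (ii) and (iii) we have $N\le4$ and $H\varphi_N(\Lambda_2)\to\infty$. Hence $Z\to\infty$ along any subsequence on which $t_2$ is bounded away from zero.

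(ii) Here \eqref{eq:t2} gives $t_2\ge1/2$. Therefore $Z\to\infty$ and $t_2\to\infty$.

(iii) Here \eqref{eq:t2} shows that $Z$ is bounded. Therefore $t_2\to0$ and $Z\to|\kappa_2|$. By Proposition~\ref{prop:interaction}, $H\varphi_N(\lambda_2)$ stays between two positive constants. Taking logarithms completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:side}]
Let $L^+=\exp\exp\Lambda_1$, and suppose that $|\delta_2|\le|\kappa_2|(L^+)^{-2}$. Take
\[
\mathcal R=[\Lambda_1/2,2\Lambda_1]\times[2\Lambda_1,L^+].
\]
By \eqref{eq:defect-rough} and \eqref{eq:kappa}, $\cM_1/\delta_1>1$ if $\lambda_1=\Lambda_1/2$, and $\cM_1/\delta_1<1$ if $\lambda_1=2\Lambda_1$. Likewise $(\cM_2-\delta_2)/\kappa_2>0$ if $\lambda_2=2\Lambda_1$. If $\lambda_2=L^+$, Proposition~\ref{prop:interaction} shows that $\lambda_2^2\cM_2/\kappa_2\to-\infty$ along every sequence of projected solutions with $\Lambda_1\to\infty$. So $(\cM_2-\delta_2)/\kappa_2<0$ on this face for large $\Lambda_1$, and Proposition~\ref{prop:criterion} applies.
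\end{proof}

\appendix
\section{The multipliers for sublinear coupling}

For $p\ge4$ and the potentials considered there, the next statement is \cite[Theorem~1.1]{GLS}. A variant of the blow-up argument of that paper covers the remaining exponents.

\begin{proposition}
Let $p<4$, fix $\beta<0$, and assume (S) and $0\le V_i\in C(\R^N)$. Consider solutions of \eqref{eq:system}--\eqref{eq:mass} with arbitrary $a_i>0$ and $\lambda_i\in\R$. Suppose that, for $i=1,2$, $\|u_i\|_\infty\to\infty$ and $u_i\to0$ uniformly outside each neighborhood of $\Sigma_i$. Then $\lambda_i\to+\infty$, and the integral of $|\nabla u_i|^2+\lambda_iu_i^2$ outside each such neighborhood tends to zero.
\end{proposition}
\begin{proof}
Let $M=u_i(x_0)=\max u_i$, so that $x_0$ approaches $\Sigma_i$. Put
\[
s^{-2}=1+|\lambda_i|+a_iM^{p-2},\qquad z(y)=u_i(x_0+sy)/M.
\]
The rescaled coupling is $\beta s^2M^{r-2}z^{r-1}u_{i'}^r$. Since $r<2$, it tends to zero uniformly for $|y|\le c/s$. So $\Delta z$ is bounded there, and $z\ge1/2$ on a fixed ball. Hence $m_i\ge cM^2s^N$, which gives $s\to0$.

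Every subsequential limit is a positive bounded solution of $-\Delta z+\lambda'z=a'z^{p-1}$ in $\R^N$, with $a'\ge0$ and $|\lambda'|+a'=1$. The case $\lambda'<0$ is impossible, because the first Dirichlet eigenvalue of a large ball is less than $|\lambda'|$. The case $\lambda'=0$ is excluded for $N\ge3$ by the theorem of Gidas and Spruck \cite{GS} that $-\Delta z=z^{p-1}$ has no positive entire solution when $2<p<2^*$. For $N\le2$ it is excluded because positive superharmonic functions are constant.

Thus $\liminf s^2\lambda_i>0$. It follows that $\lambda_i\to\infty$, and that $a_iu_i^{p-2}\le C\lambda_i(u_i/M)^{p-2}=o(\lambda_i)$ away from $\Sigma_i$. The cutoff argument in Lemma~\ref{lem:decay} gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} A. Ambrosetti, M. Badiale and S. Cingolani, Semiclassical states of nonlinear Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} \textbf{140} (1997), 285--300.

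\bibitem{CPY} D. Cao, S. Peng and S. Yan, \emph{Singularly Perturbed Methods for Nonlinear Elliptic Problems}, Cambridge University Press, 2021.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, \emph{SIAM J. Math. Anal.} \textbf{39} (2008), 1070--1111.

\bibitem{GGYY} F. Gao, Y. Guo, S. Yan and W. Yu, Topological degree and existence of nontrivial normalized solutions for mass-critical Gross--Pitaevskii systems, arXiv:2608.19663.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} \textbf{34} (1981), 525--598.

\bibitem{GLS} Q. Guo, W. Li and S. Song, Segregated normalized solutions for a nonlinear Schr\"odinger system with two mass constraints, arXiv:2611.21061.

\bibitem{GY} Q. Guo and J. Yang, Excited states for two-component Bose--Einstein condensates in dimension two, \emph{J. Differential Equations} \textbf{343} (2023), 659--686.

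\bibitem{GZ} Q. Guo and C. Zhang, Segregated solutions for nonlinear Schr\"odinger systems with sublinear coupling terms, \emph{Calc. Var. Partial Differential Equations} \textbf{65} (2026), Article 70.

\bibitem{GZZ} Y. Guo, X. Zeng and H.-S. Zhou, Blow-up behavior of ground states for a nonlinear Schr\"odinger system with attractive and repulsive interactions, arXiv:1710.01096.

\bibitem{HLLW} W. Hu, B. Li, W. Long and C. Wang, Existence and uniqueness of normalized multi-peak solutions for coupled nonlinear Schr\"odinger systems, arXiv:2604.27455.

\bibitem{HPTW} X. Huang, A. Pistoia, C. Troestler and C. Wang, Normalized vector solutions of nonlinear Schr\"odinger systems, \emph{Discrete Contin. Dyn. Syst.} \textbf{53} (2026), 188--209.

\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^N$, \emph{Arch. Ration. Mech. Anal.} \textbf{105} (1989), 243--266.

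\bibitem{Li} Y. Y. Li, On a singularly perturbed elliptic equation, \emph{Adv. Differential Equations} \textbf{2} (1997), 955--980.

\bibitem{LPWY} P. Luo, S. Peng, J. Wei and S. Yan, Excited states of Bose--Einstein condensates with degenerate attractive interactions, \emph{Calc. Var. Partial Differential Equations} \textbf{60} (2021), Article 155.

\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini and G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, \emph{Comm. Pure Appl. Math.} \textbf{63} (2010), 267--302.

\bibitem{PPVV} B. Pellacci, A. Pistoia, G. Vaira and G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, \emph{J. Differential Equations} \textbf{275} (2021), 882--919.

\bibitem{STTZ} N. Soave, H. Tavares, S. Terracini and A. Zilio, H\"older bounds and regularity of emerging free boundaries for strongly competing Schr\"odinger equations with nontrivial grouping, \emph{Nonlinear Anal.} \textbf{138} (2016), 388--427.

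\bibitem{TVY} H. Tavares, G. Verzini and J. Yu, On the emergence of dead cores in elliptic systems with sublinear competitive interactions, arXiv:2607.25943.

\bibitem{Weinstein} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} \textbf{16} (1985), 472--491.

\end{thebibliography}
\end{document}
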